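# How accurately can one count the shape of a drum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** On rectangular tori and on surfaces of revolution, the total number of nodal domains of the first $K$ eigenfunctions has a formal expansion in periodic geodesics, with oscillations of size $K^{5/4}$ and a stated remainder $O(K)$. We prove this trace formula with an average remainder $O(K^{9/8+\epsilon})$. For tori with rational squared aspect ratio we show that the exponent $9/8$ is exact, so the remainder $O(K)$ is incorrect. We then prove a resummed formula, in which the spectral orbit sum corrects the phases. Its remainder is $O(K^{1+\epsilon})$ for almost all $K$.

---

Let $\nu_j$ be the number of nodal domains of the $j$-th eigenfunction of a Laplacian. On an interval $\nu_j=j$ (Sturm), and in general $\nu_j\le j$ (Courant) [1]. These integers carry geometric information. Their statistics separate integrable from chaotic billiards [2], and they distinguish some isospectral tori [3], although this depends on how one counts [4]. Within the respective classes, they determine mirror-symmetric surfaces of revolution [5], rectangles and low-dimensional flat tori [6] up to scale. The most explicit link with geometry is the trace formula of Gnutzmann, Karageorge and Smilansky [7] for

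$$c(K)=\sum_{j\le K}\nu_j .\tag{1}$$

It expresses $c(K)$ as a smooth part, plus a sum over periodic geodesics, plus $O(K)$. Its derivation inverts the spectral counting function formally, and its authors note that products of orbit sums obstruct the next order. The spectral trace formula for these surfaces was made rigorous by Bleher [8], but we know of no proof of the nodal one (see the review [9]).

Here we prove the formula, find the true size of its remainder, and show how to reduce it. A heuristic picture explains the exponent. The $K$-th eigenvalue is about $K^{1/4}$ levels away from its Weyl position. The nodal count of each of these levels fluctuates by about $K$, so together they contribute $K\cdot K^{1/8}$. The same mechanism produces the Bahadur–Kiefer remainder for sample quantiles [10].

We rescale the area to $4\pi$, which leaves the nodal counts unchanged, and use real eigenfunctions in product form. Degenerate levels may be ordered arbitrarily, or treated by the convention of [7]. We use only one property: if $E$ is the $\lceil K\rceil$-th eigenvalue, then $c(K)$ lies between the total nodal count of the levels $<E$ and that of the levels $\le E$. Each geometry has a smooth part and two orbit sums, nodal and spectral:

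$$\bar c(K)=BK^2+B'K^{3/2},$$

$$F^\Lambda(u)=\sum_{l_r\le\Lambda}a_r\sin\Big(l_ru+\frac{\sigma\pi}4\Big),\qquad P^\Lambda(u)=\sum_{l_r\le\Lambda}p_r\sin\Big(l_ru+\frac{\sigma\pi}4\Big).\tag{2}$$

Consider first the torus with sides $a,b$ and aspect ratio $\tau=a/b$. Its eigenvalues are $4\pi^2(n^2/a^2+m^2/b^2)$, with nodal counts $(2|n|+\delta_{n0})(2|m|+\delta_{m0})$. The orbits are labelled by $r=(N,M)\neq0$ with $N,M\ge0$. Write $(Na,Mb)=l_r(\cos\vartheta_r,\sin\vartheta_r)$. Then $B=2/\pi^2$, $B'=0$, $\sigma=-1$, and

$$p_r=\frac{2^{7/2}}{\pi^{1/2}l_r^{3/2}},\qquad a_r=\frac2\pi\Big(\sin2\vartheta_r-\frac2\pi\Big)p_r ,\tag{3}$$

with $p_r$ halved if $NM=0$.

Next consider a smooth sphere of revolution with metric $ds^2+y(s)^2d\theta^2$. We assume that the only critical point of $y$ is a nondegenerate maximum, of height $v_0$. Analyticity and convexity are not required. The action

$$g(v)=\frac1\pi\int_{y>v}\sqrt{1-v^2/y(s)^2}\,ds$$

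is smooth and decreasing on $[0,v_0]$, with $g'(0)=-1$, $g(v_0)=0$ and $2\int_0^{v_0} g=1$. The nodal counts are $(n+1)(2|m|+\delta_{m0})$, where $n\ge0$ and $m\in\mathbb Z$. By Colin de Verdière's theorem [11, 8], uniformly in $n,m$,

$$E_{n,m}=H(n+\tfrac12,|m|)+O(1),\qquad\text{where } H(\kappa g(v),\kappa v)=\kappa^2 .\tag{4}$$

We call the surface *admissible* if it satisfies two further conditions.

- The twist condition $g''\ne0$ holds on the closed interval $[0,v_0]$.
- The equatorial rotation number $\omega=-g'(v_0)$ is rational, or satisfies $\operatorname{dist}(N\omega,\mathbb Z)\ge c_\epsilon N^{-1-\epsilon}$ for all $N\ge1$ and $\epsilon>0$.

The second condition holds for almost every $\omega$ and for every algebraic $\omega$. Both ellipsoids studied in [7] are admissible.

The orbits are the pairs $r=(N,M)$, $N\ge1$, for which $Ng'(v_r)+M=0$ has a solution $v_r\in[0,v_0]$. Put $\sigma=\operatorname{sign}g''$, $B=2\int_0^{v_0} vg^2\,dv$, $B'=2\int_0^{v_0} vg\,dv$, and

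$$l_r=2\pi\big(Ng(v_r)+Mv_r\big),\qquad p_r=\frac{2(-1)^N}{\pi|N^3g''(v_r)|^{1/2}},\qquad a_r=2\big(v_rg(v_r)-B\big)p_r ,\tag{5}$$

with $p_r$ halved if $v_r$ is an endpoint. The amplitudes (3) and (5) are those of [7], with reflected orbits grouped together.

The remainder of the trace formula is

$$R_\Lambda(K)=c(K)-\bar c(K)-K^{5/4}F^\Lambda(\sqrt K).$$

Brackets $\langle\cdot\rangle$ denote the mean over $X\le K\le2X$. Constants may depend on the geometry and on $\epsilon>0$.

**Theorem 1.** *On every rectangular torus and every admissible surface, for $X^{1/4}\le\Lambda\le X^{1/2}$,*

$$\langle|R_\Lambda|\rangle\ll X^{9/8+\epsilon},\qquad\langle R_\Lambda^2\rangle^{1/2}\ll X^{7/6+\epsilon}.$$

**Theorem 2.** *On a torus with $\tau^2$ rational, for large $X$ and $X^{1/4}\le\Lambda\le X^{1/2}$,*

$$X^{9/8-\epsilon}\ll\langle R_\Lambda^2\rangle^{1/2}\ll X^{9/8+\epsilon}.$$

*The lower bound holds uniformly for all $\Lambda\ge X^{1/4}$, and also for the complete series understood as a distribution.*

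**Theorem 3.** *On a rectangular torus or an admissible surface, take $\Lambda=X^{1/2}$ and define*

$$u_0=\sqrt K,\qquad u_{k+1}=\sqrt K-\frac{P^\Lambda(u_k)}{2K^{1/4}} .$$

*Fix $k\ge0$ and a small $\epsilon>0$. For all $K\in[X,2X]$ outside a set of measure $O(X^{1-\epsilon/4})$,*

$$c(K)=\bar c(K)+K^{5/4}F^\Lambda(u_k)+O\big(K^{1+2^{-k-3}+\epsilon}\big).$$

Thus the exponents improve as $9/8,\ 17/16,\ 33/32,\dots$. They approach $1$, the exponent of a single nodal count.

For the proofs, put $T=\sqrt X$, $u=\sqrt K$, $F=F^T$ and $P=P^T$. We write $Y\lesssim Z$, or $Y=\tilde O(Z)$, if $|Y|\ll T^\epsilon Z$ for every $\epsilon>0$. The norm $\|\cdot\|_p$ is the $L^p$ mean over $[T,\sqrt2T]$. Enlarging this interval by $O(1)$ will affect no estimate. A *$J$-block* is a sum

$$f(\kappa)=\sum_{J<l_r\le2J}b_re^{il_r\kappa},\qquad|b_r|\ll J^{-3/2}.$$

Translates of $f$, and $f'/J$, are again $J$-blocks, and $|f|\ll J^{1/2}$. Both $F$ and $P$ are real parts of sums of $O(\log T)$ blocks with dyadic $J\ll T$.

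We begin with counting by energy. Let $\mathcal N(\kappa)$ be the number of eigenvalues $\le\kappa^2$ and $\tilde c(\kappa)$ the sum of their nodal counts. Set

$$\Delta=\mathcal N-\kappa^2,\qquad S=\kappa^{-2}\big(\tilde c-B\kappa^4-B'\kappa^3\big)-2B\Delta .$$

**Lemma 1.** *Let $Q$ be an integer with $1\le Q\le c_0T$, where $c_0$ is a small constant. There are weights $w_r=1+O(l_r^2/Q^2)$ in $[0,1]$, vanishing unless $l_r\ll Q$, and $J$-blocks $f_J$, such that the orbit sums $P_Q,F_Q$ with these weights satisfy*

$$|\Delta-\kappa^{1/2}P_Q|+|S-\kappa^{1/2}F_Q|\lesssim\frac TQ+T^{1/2}\sum_{J\ll Q}\frac JQ|f_J(\kappa)|\tag{6}$$

*for $T/2\le\kappa\le3T$. The sum is over dyadic $J$. For tori with rational $\tau^2$ it can be omitted.*

*Proof.* Let $\psi(t)=t-\lfloor t\rfloor-\frac12$ and $G_m=\kappa g(|m|/\kappa)$. We first show that, with a sum over one or two arcs $g$,

$$\binom{\Delta}{S}=-\mu\sum_{\rm arcs}\ \sum_{0<m\le\kappa v_0}\binom{1}{W(m/\kappa)}\psi(G_m+\beta)+O(1+Z).\tag{7}$$

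Here $Z$ counts the $m$ with $\operatorname{dist}(G_m+\beta,\mathbb Z)\le C/T$.

On the torus, fold the lattice into the first quadrant. The point $(n,m)$ then has weight $\alpha(n)\alpha(m)$, where $\alpha(n)=2-\delta_{n0}$ for $\mathcal N$ and $\alpha(n)=4n+\delta_{n0}$ for $\tilde c$. We have $\sum_{n\le t}\alpha(n)=A(t)-A'(t)\psi(t)$. This is exact with $A=2t$ in the first case, and holds up to $O(1)$ with $A=2t^2$ in the second.

Cut the quarter ellipse $E=1$ at the point of slope $-1$. Each piece is a graph $g(v)$, $0\le v\le v_0$, over one of the axes, with $g''<0$, $g'(0)=0$ and $g'(v_0)=-1$. Sum along rows under one dilated arc and along columns under the other, and subtract the rectangle counted twice. The Euler–Maclaurin formula turns the $A$-terms into $\kappa^2$ and $B\kappa^4$. Its boundary terms at the cut point cancel the $\psi$-terms of the rectangle, and the errors are $O(1)$ and $O(T^2)$ respectively. This gives (7) with $\mu=4$, $\beta=0$ and $W=4vg-2B$.

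On the surface, (4) shows that the number of levels $\le\kappa^2$ with angular momentum $m$ is

$$I_m=G_m-\psi(G_m+\tfrac12),$$

except in the rows counted by $Z$, where it may differ by one. The row contributes $(2|m|+\delta_{m0})I_m(I_m+1)/2$ to $\tilde c$. For $m\neq0$ this equals

$$|m|G_m^2+|m|G_m-2|m|G_m\psi(G_m+\tfrac12)+O(T).$$

The row $m=0$, and the correction in each exceptional row, contribute $O(T^2)$. By Euler–Maclaurin, $\sum G_m=\kappa^2+O(1)$ and $\sum|m|(G_m^2+G_m)=B\kappa^4+B'\kappa^3+O(T^2)$. This gives (7) with one arc, $\mu=2$, $\beta=\frac12$ and $W=2vg-2B$.

Vaaler's theorem [12] provides weights $w_N=1+O(N^2/Q^2)$ in $[0,1]$ with

$$\Big|\psi(t)+\sum_{N\le Q}w_N\frac{\sin2\pi Nt}{\pi N}\Big|\le\frac{k_Q(t)}{2Q+2},$$

where $k_Q$ is the Fejér kernel. Since $Q\le c_0T$, we also have $Z\ll Q^{-1}\sum_mk_Q(G_m+\beta)$.

For $N\ll\kappa$, the van der Corput transform in the form of Karatsuba and Korolev [13] gives

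$$\sum_mW\Big(\frac m\kappa\Big)e^{2\pi iNG_m}={\sum_M}'\frac{W(v_r)\,\kappa^{1/2}}{|Ng''(v_r)|^{1/2}}e^{i(l_r\kappa+\sigma\pi/4)}+O\big(\log2N+t_N\big).$$

The prime halves the endpoint terms. Here $t_N=0$ if $Ng'(v_0)$ is an integer, and $t_N=1/\operatorname{dist}(Ng'(v_0),\mathbb Z)$ otherwise. The other endpoint needs no such term because $g'(0)\in\mathbb Z$.

We have $\sum_{N\le Q}t_N/N\lesssim1$. This is clear for rational $g'(v_0)$. Otherwise, the points $N\omega$ with $0\le N\le2J$ are $\gg J^{-1-\epsilon}$ apart modulo one, so $\sum_{N\le2J}t_N\ll J^{1+2\epsilon}$.

The sine polynomial therefore produces $\kappa^{1/2}P_Q$ and $\kappa^{1/2}F_Q$, with the amplitudes (5). On the torus, substituting $|N^3g''|=l_r^3/(8\pi)$ and $4v_rg(v_r)=\frac2\pi\sin2\vartheta_r$ gives (3). The Fejér kernel has Fourier coefficients at most one, and produces the right side of (6).

For rational $\tau^2$, the eigenvalues are integer multiples of a constant, with multiplicities $\lesssim1$ by the divisor bound. Hence $\tilde O(1+Tt)$ values of $m$ have $\operatorname{dist}(G_m,\mathbb Z)\le t$. Since $k_Q(t)/Q\ll(1+Q\operatorname{dist}(t,\mathbb Z))^{-2}$, the Fejér sum is $\lesssim T/Q$. ∎

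The choice $Q\asymp T^{1/3}$ gives $\Delta\lesssim T^{2/3}$. Now take $Q\asymp T$. Then $F_Q-F$ and $P_Q-P$ consist of $J$-blocks with factors $J/T$, so

$$|\Delta-\kappa^{1/2}P|+|S-\kappa^{1/2}F|\lesssim\mathcal E(\kappa):=1+T^{1/2}\sum\frac JT|f_J(\kappa)|,\tag{8}$$

where the sum has $O(\log T)$ blocks with $J\ll T$. By continuity, (8) also holds for the left limits of $\Delta$ and $S$.

Next we control orbit sums over short distances. Put

$$\operatorname{osc}_df(\kappa)=\sup_{|t|\le d}|f(\kappa+t)-f(\kappa)|,\qquad f^*(\kappa)=\sup_{|t|\le1/T}|f(\kappa+t)|.$$

**Lemma 2.** *For a $J$-block $f$ with $J\ll T$, and for $1/T\le d\ll1$,*

$$\|f\|_2^2\ll J^{\epsilon-1},\qquad\|f^*\|_2^2\lesssim1/J,\qquad\|\operatorname{osc}_df\|_2^2\lesssim d .$$

*Proof.* Treat each arc separately. Majorize the interval by a nonnegative function whose Fourier transform is supported in $[-1/T,1/T]$. This bounds $\|f\|_2^2$ by $O(J^{-3})$ times the number of pairs in the block with $|l_r-l_{r'}|\le1/T$.

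We count these pairs by Huang's theorem [14]. For a compact piece of smooth surface in $\mathbb R^3$ with nonzero Gaussian curvature, it states that $O(\delta J^3+J^{2+\epsilon})$ pairs $(\mathbf a,q)\in\mathbb Z^3\times\mathbb N$ with $q\le J$ have $\mathbf a/q$ within $\delta/q$ of the surface. The reduction below follows Huang's treatment of the Robert–Sargos inequality.

Extend $g$ slightly beyond $[0,v_0]$. Formula (5) defines a smooth positive function $l(N,M)\asymp N$, homogeneous of degree one, with $\partial_M^2l=-2\pi/(Ng'')\ne0$. For each pair, the point $(M,N',M')/N$ lies within $O(1/(TJ))$ of a compact piece of the surface

$$l(1,y_1)-l(y_2,y_3)=0 .$$

The Hessian of the left side has rank two, and its kernel is spanned by $(0,y_2,y_3)$. The derivative in that direction is $-l(y_2,y_3)\neq0$, so the kernel is transverse to the surface. Hence the Gaussian curvature is nonzero. There are therefore $O(J^3/T+J^{2+\epsilon})$ pairs, which proves the first bound.

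For the others, use

$$\sup_{|t|\le d}|f(\kappa+t)|^2\le\int_{-d}^d\Big(\frac{|f|^2}{2d}+2|ff'|\Big)(\kappa+t)\,dt .$$

The right side has mean $\lesssim1/J+d$. This gives the second bound, and the third when $dJ\ge1$. When $dJ<1$, use $\|\operatorname{osc}_df\|_2^2\ll d^2\|f'\|_2^2\lesssim d^2J$. ∎

It follows that $\|\mathcal E^*\|_2\lesssim1$, and that $\operatorname{osc}_dF$ and $\operatorname{osc}_dP$ have norms $\lesssim d^{1/2}$. Let $\mathfrak m(\kappa)$ be the number of levels with $|\sqrt E-\kappa|\le1/T$. Then (8) gives $\|\mathfrak m\|_2\lesssim1$.

We can now invert the counting function. Let $\varphi=\varphi(u)$ be the square root of the $\lceil u^2\rceil$-th eigenvalue. The numbers $K$ and $c(K)$ lie between the one-sided limits at $\varphi$ of $\mathcal N$ and $\tilde c$ respectively. Hence $K-\varphi^2\lesssim T^{2/3}$, and by (8),

$$K=\varphi^2+\varphi^{1/2}P(\varphi)+\tilde O(\mathcal E(\varphi)),$$

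$$c(K)=B\varphi^4+B'\varphi^3+\varphi^{5/2}(2BP+F)(\varphi)+\tilde O(T^2\mathcal E(\varphi)).$$

Also $\bar c(K)=B\varphi^4+B'\varphi^3+2B\varphi^2(K-\varphi^2)+O(T^2)$, so the terms in $P$ cancel in $c-\bar c$. Using $\varphi-u\lesssim T^{-1/3}$ and $|F|+|P|\ll T^{1/2}$, we obtain

$$\frac{c(K)-\bar c(K)}{K^{5/4}}=F(\varphi)+\tilde O\Big(\frac{\mathcal E(\varphi)}{T^{1/2}}\Big),\qquad\varphi=u-\frac{P(\varphi)}{2\sqrt u}+\tilde O\Big(\frac{\mathcal E(\varphi)}T\Big).\tag{9}$$

The formula of [7] amounts to replacing $F(\varphi)$ by $F(u)$.

Three further facts about $\varphi$ are needed. First, each level occupies a $u$-interval of length $O(1/T)$. So for any $Y\ge0$,

$$\langle Y(\varphi)\rangle\ll\|\mathfrak m\,Y^*\|_1\lesssim\|Y^*\|_2 .\tag{10}$$

Second, put $\xi(\kappa)=\sqrt{\mathcal N(\kappa)}$ and $D(\kappa)=\xi(\kappa)-\kappa$. Then $D=P/(2\sqrt\kappa)+\tilde O(\mathcal E/T)$, so for $|t|\ll1$,

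$$\|D\|_2^2\lesssim\frac1T,\qquad\|D(\cdot+t)-D\|_2^2\lesssim\frac{|t|+1/T}T .\tag{11}$$

Third, $\varphi(u)>\kappa$ holds exactly when $\xi(\kappa)<u$. Therefore

$$\mathbf 1_{\{|\varphi-u|>d\}}\le d^{-2}\big(D(u+d)^2+D(u-d)^2\big).\tag{12}$$

*Proof of Theorem 1.* Let $\rho(u)=K^{-5/4}R_\Lambda(K)$. By (9),

$$\rho=\big[F(\varphi)-F(u)\big]+\big[F-F^\Lambda\big](u)+\tilde O\big(T^{-1/2}\mathcal E(\varphi)\big).\tag{13}$$

By Lemma 2 the second term has $L^2$ norm $\lesssim T^{-1/4}$. By (10) the third has mean $\lesssim T^{-1/2}$.

The first term is at most $\operatorname{osc}_{T^{-1/2}}F$ where $|\varphi-u|\le T^{-1/2}$. For dyadic $d\ge T^{-1/2}$, the set $d<|\varphi-u|\le2d$ has relative measure $\lesssim1/(Td^2)$, by (11) and (12). By Cauchy–Schwarz it contributes $\lesssim d^{1/2}(Td^2)^{-1/2}\le T^{-1/4}$. Thus $\langle|\rho|\rangle\lesssim T^{-1/4}$.

For the mean square, take $d=T^{\epsilon-1/3}$, so that $|\varphi-u|\le d$ everywhere. Apply Lemma 2 to the blocks of $F$ and of $\mathcal E$. This gives $\|\rho\|_2\lesssim T^{-1/6}$. Multiplying by $T^{5/2}$ yields both claims. ∎

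*Proof of Theorem 3.* Consider $|P(\varphi)|$, the two error terms in (9) multiplied by $T^{1/2}$ and $T$ respectively, and the quantities $d^{-1/2}\operatorname{osc}_dF(\varphi)$ and $d^{-1/2}\operatorname{osc}_dP(\varphi)$ for dyadic $d\in[1/T,1]$. By (10), each has mean $\lesssim1$. By Markov's inequality, all are at most $T^\epsilon$ outside a set of relative measure $O(T^{-\epsilon/2})$.

Off this set, let $z_k=\max(1,T|\varphi-u_k|)$. The second relation in (9) gives $z_0\ll T^{1/2+\epsilon}$ and

$$z_{k+1}\ll T^\epsilon+T^{1/2}|P(\varphi)-P(u_k)|\ll T^\epsilon z_k^{1/2}.$$

Hence $z_k\ll T^{2^{-k-1}+2\epsilon}$, and

$$|F(\varphi)-F(u_k)|\ll T^\epsilon(z_k/T)^{1/2}\ll T^{-1/2+2^{-k-2}+2\epsilon}.$$

Insert this in the first relation in (9). ∎

We turn to the sharpness of the exponent. From now on $\tau^2=p/q$ in lowest terms. The lengths are then $\gamma\sqrt j$, with $j=pN^2+qM^2$ and $\gamma$ a constant. By the divisor bound, $\mathfrak m\lesssim1$, and a $J$-block has a coefficient $\lesssim J^{-3/2}$ at each $j\asymp J^2$.

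Robert and Sargos [15] proved that $|\sqrt{j_1}+\sqrt{j_2}-\sqrt{j_3}-\sqrt{j_4}|\le\delta\sqrt L$ has $O(L^{2+\epsilon}+\delta L^{4+\epsilon})$ solutions with $L<j_i\le2L$. The majorant used in Lemma 2 therefore gives

$$\|f\|_4^4\lesssim J^{-2}+J/T .\tag{14}$$

For a fixed smooth bump $\Phi\ge0$ of integral one, write $\langle Y\rangle_\Phi=T^{-1}\int\Phi(u/T)Y(u)\,du$. We claim that

$$\big\langle|f|^2e^{i\theta u}\big\rangle_\Phi\lesssim|\theta|J^{-2}+1/T\qquad\big(T^{-1/4}\ll|\theta|\ll J^{1/2}\big).\tag{15}$$

Indeed, only pairs with $|\gamma(\sqrt j-\sqrt{j'})+\theta|\le T^{\epsilon-1}$ matter. Their difference $e=j-j'$ satisfies $|e|\asymp|\theta|J$. For fixed $e$, the function $\sqrt{j'+e}-\sqrt{j'}$ is monotone, with derivative $\asymp|e|/J^3$ in modulus. So $\tilde O(1+J^3/(T|e|))$ values of $j'$ occur. Summing over $e$ and multiplying by $J^{-3}$ gives (15).

The next lemma says that the displacement $D$ keeps its typical size $T^{-1/2}$ when it is weighted by $|f|^2$.

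**Lemma 3.** *Let $f$ be a $J$-block.*

*(a) If $J\ll T^{1/2}$, then $\|fD\|_2^2\lesssim1/(JT)$.*

*(b) Let $V=T^\eta$ with $0<\eta<1/10$ fixed, and $J=T^{1/2}/V$. If $\langle|f|^2\rangle_\Phi\gtrsim1/J$, then $\langle|f|^2|D|\rangle_\Phi\gtrsim J^{-1}T^{-1/2}$.*

*Proof.* (a) Lemma 1 with $Q\asymp T^{1/2}$ gives $2\sqrt u\,D=P_Q+\tilde O(1)$. Let $f_1$ be a $J'$-block of $P_Q$. If $J'\ge J^{1/2}$, then (14) bounds both $\|f\|_4^4$ and $\|f_1\|_4^4$ by $\tilde O(1/J)$, so $\|ff_1\|_2^2\lesssim1/J$.

If $J'<J^{1/2}$, majorize the interval by a smooth bump and expand $|f_1|^2$. Its constant term is $\lesssim1/J'$. Its other frequencies satisfy $1/J'\ll|\theta|\ll J'$, and their coefficients have total modulus $\ll J'$. By (15),

$$\|ff_1\|_2^2\lesssim\frac1{JJ'}+J'\Big(\frac{J'}{J^2}+\frac1T\Big)\ll\frac1J .$$

Summing over the blocks proves (a).

(b) Take $Q\asymp T^{1/2}V$. Then $2\sqrt u\,D=P_1+P_2+\tilde O(1/V)$, where $P_1$ is the part of $P_Q$ with $l_r\le J^{1/2}$ and $P_2$ is the rest. By (14), $\|f\|_4^4\lesssim J/T$ and $\|P_2\|_4^4\lesssim1/J$. Hence

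$$\langle|f|^2|P_2|\rangle_\Phi\lesssim J^{-1/2}T^{-1/4}=J^{-1}V^{-1/2}.$$

Let $l_0$ be the shortest length. The product $P_1(u)\sin(l_0u-\pi/4)$ has a constant term $\gg1$. Its other frequencies satisfy $1\ll|\theta|\ll J^{1/2}$, with coefficients of total modulus $\ll J^{1/4}$. By (15),

$$\langle|f|^2|P_1|\rangle_\Phi\ge\text{const}\cdot\langle|f|^2\rangle_\Phi-\tilde O(J^{-5/4})\gtrsim1/J .$$

The contributions of $P_2$ and of the error term are smaller by a power of $T$. ∎

*Proof of Theorem 2, upper bound.* We must show $\|\rho\|_2\lesssim T^{-1/4}$. Since $\mathfrak m\lesssim1$, (10) gives $\|Y(\varphi)\|_2\lesssim\|Y^*\|_2$. This disposes of $\mathcal E(\varphi)$ in (13), and of the blocks of $F$ with $J\ge T^{1/2}$.

Let $f$ be a block with $J<T^{1/2}$. Where $|\varphi-u|\le2d$,

$$|f(\varphi)-f(u)|^2\le2d\int_{-2d}^{2d}|f'(u+t)|^2dt .$$

The set $|\varphi-u|\le T^{-1/2}$ therefore contributes $\lesssim J/T$ to the mean square. So does each dyadic set $d<|\varphi-u|\le2d$, by (12) and Lemma 3(a) applied to translates of $f'/J$. Since $J/T\le T^{-1/2}$, the bound follows.

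*Lower bound.* We filter $\rho$ at frequencies slightly below $T^{1/2}$, where the effect of the displacement can be linearized. Take $V,J$ as in Lemma 3(b) and $\Phi$ supported in $(1,\sqrt2)$. Put

$$h=V^{1/6}/J,\qquad d=V^{-1/2}/J .$$

Fix a nonzero $\chi\in C_c^\infty(1,2)$, and let $\mathcal K_0$ have Fourier transform $\chi$. Let $\mathcal K(t)$ be $\mathcal K_0(Jt)$ times a smooth cutoff which is supported in $[-h,h]$ and equals one on $[-h/2,h/2]$. Then $\mathcal K^{(i)}\ll J^i$ and $\int|\mathcal K'|\ll1$. Because $hJ$ is a power of $T$, for every $A$,

$$\hat{\mathcal K}(l)=J^{-1}\chi(l/J)+O\big(T^{-A}(1+|l|)^{-A}\big).$$

Consequently, for all $\Lambda\ge T^{1/2}$, including $\Lambda=\infty$,

$$\mathcal K'*F^\Lambda=G+O(T^{-2}),\qquad G(u)=\frac{e^{-i\pi/4}}2\sum_ra_r\frac{l_r}J\chi\Big(\frac{l_r}J\Big)e^{il_ru}.$$

Let $f=G'/J$, which is a $J$-block.

*Step 1: $\langle|f|^2\rangle_\Phi\gtrsim1/J$.* Distinct frequencies of $f$ are $\gg1/J$ apart. So, up to a negligible error, this mean is the sum of the squared moduli of the coefficients. By the prime number theorem for the primitive form $pN^2+qM^2$ (a case of Chebotarev's theorem [16]), the form represents $\gg J^2/\log J$ primes $j$ with $|\chi(\gamma\sqrt j/J)|\gg1$.

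A prime has only one representation with $N,M\ge0$, apart from the interchange of $N$ and $M$ when $p=q=1$, which preserves $a_r$. Thus no cancellation occurs at these frequencies. Only $O(J^2/\log^2J)$ orbits in the block have $|\sin2\vartheta_r-2/\pi|\le\log^{-2}J$. By (3), the remaining primes contribute $\gg J^{-1}\log^{-5}J$.

*Step 2: a good set.* Call $u$ good if

$$|D(u)|\le d,\qquad|D(u\pm2h)|\le h,\qquad|f(u)|\le V^{-1/2}.$$

Lemma 3(a) and (14) give

$$\langle|f|^2\mathbf 1_{\rm bad}\rangle_\Phi\lesssim\frac{d^{-2}+h^{-2}}{JT}+\frac{VJ}T\ll\frac1{JV}.$$

By Cauchy–Schwarz and Lemma 3(a), the bad set contributes $\lesssim J^{-1}T^{-1/2}V^{-1/2}$ to $\langle|f|^2|D|\rangle_\Phi$. Lemma 3(b) therefore yields

$$J\,\langle|f|^2|D|\,\mathbf 1_{\rm good}\rangle_\Phi\gtrsim T^{-1/2}.\tag{16}$$

*Step 3: freezing the displacement.* We have $F(\varphi(w))=F(0)+\int_0^\infty F'(\kappa)\mathbf 1_{\{\xi(\kappa)<w\}}\,d\kappa$. Hence

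$$\big(\mathcal K'*(F\circ\varphi)\big)(u)=\int\mathcal K(u-\kappa-D(\kappa))F'(\kappa)\,d\kappa .$$

Replacing $D(\kappa)$ by $D(u)$ in this integral gives $G(u-D(u))+O(T^{-2})$. By (13),

$$(\mathcal K'*\rho)(u)=G(u-D(u))-G(u)+\mathcal L(u)+\mathcal R(u).\tag{17}$$

Here $\langle|\mathcal R|\rangle_\Phi\lesssim T^{-1/2}$, and $\mathcal L(u)=\int\Xi(\kappa)F'(\kappa)\,d\kappa$ with

$$\Xi(\kappa)=\mathcal K(u-\kappa-D(\kappa))-\mathcal K(u-\kappa-D(u)).$$

For good $u$, the monotonicity of $\xi$ shows that $\Xi$ is supported in $|\kappa-u|\le2h$. Moreover, for $t>0$,

$$|\Xi(\kappa)|\ll J|D(\kappa)-D(u)|,$$

$$|\Xi(\kappa)-\Xi(\kappa-t)|\ll J|D(\kappa)-D(\kappa-t)|+J^2t\,|D(\kappa)-D(u)| .$$

Let $f_1$ be a $J'$-block of $F$; conjugate blocks are treated in the same way. If $J'\le J$, we use the first inequality, Cauchy–Schwarz, (11) and Lemma 2. The mean of $|\int\Xi f_1'|\,\mathbf 1_{\rm good}$ is then

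$$\lesssim Jh\,(h/T)^{1/2}J'^{1/2}\le(Jh)^{3/2}T^{-1/2}.$$

If $J'>J$, put $t=1/J'$. Multiplying the coefficients of $f_1$ by the bounded factors $il_rt/(e^{il_rt}-1)$ gives a $J'$-block $f_2$ with $f_1'(\kappa)=(f_2(\kappa+t)-f_2(\kappa))/t$. Move the difference onto $\Xi$ and use the second inequality. The mean is now

$$\lesssim hJ'\big(J(t/T)^{1/2}+J^2t\,(h/T)^{1/2}\big)J'^{-1/2}\ll(Jh)^{3/2}T^{-1/2}.$$

Summing over the blocks,

$$\langle|\mathcal L|\,\mathbf 1_{\rm good}\rangle_\Phi\lesssim V^{1/4}T^{-1/2}.\tag{18}$$

*Step 4: conclusion.* For good $u$, Taylor's formula and (17) give

$$J|Df|\le|\mathcal K'*\rho|+|\mathcal L|+|\mathcal R|+|D|\int_{-d}^d|G''(u+t)|\,dt .$$

Multiply by $|f|\mathbf 1_{\rm good}$ and average. The left side is bounded below by (16). On the right:

- The first term contributes $\lesssim J^{-1/2}\|\rho\|_2$.
- The next two contribute $\lesssim V^{-1/4}T^{-1/2}$, by (18) and $|f|\le V^{-1/2}$.
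- The last contributes $\lesssim(JT)^{-1/2}\,d\,J^{3/2}=V^{-1/2}T^{-1/2}$, by Lemmas 2 and 3(a).

All but the first are smaller than the left side by a power of $T$. Therefore

$$\|\rho\|_2\gtrsim J^{1/2}T^{-1/2}=T^{-1/4-\eta/2}.$$

Since $\eta$ is arbitrarily small, Theorem 2 follows. ∎

The two numerical tests in [7] examined the integrated squared fluctuation and the length spectrum. Both predictions can now be proved. For fixed $\Lambda$, Theorem 1 and Lemma 2 show that the mean square of $K^{-5/4}(c-\bar c)-F^\Lambda$ has upper limit $O(\Lambda^{\epsilon-1})$ as $X\to\infty$. Put $A_l=\sum_{l_r=l}a_r$. Evaluating the following averages for the finite sum $F^\Lambda$ and letting $\Lambda\to\infty$ gives

$$\lim_{X\to\infty}X^{-7/2}\int_0^X(c-\bar c)^2\,dK=\frac17\sum_lA_l^2,$$

$$\lim_{T\to\infty}\frac1T\int_1^T\frac{(c-\bar c)(u^2)}{u^{5/2}}\,e^{-ilu}\,du=\frac{e^{i\sigma\pi/4}}{2i}A_l\qquad(l>0).$$

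Both quantities depend only on the leading term. This is why the tests succeed even for the torus with $\tau^2=2$, where Theorem 2 excludes a remainder $O(K)$.

The nodal trace formula is thus correct at leading order, but on tori with rational $\tau^2$ adding orbits longer than $K^{1/4}$ does not lower the exponent of its remainder. The products of orbit sums met in [7] come from expanding $F(\varphi)$ about $\sqrt K$, and Theorem 3 resums them by keeping the displacement inside the phases. We expect $9/8$ to be exact also for the other tori and for typical admissible surfaces. We have not proved this, since our lower bound uses the arithmetic of rational $\tau^2$.
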